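\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Localization within Hartree-Fock theory]{A Short Proof of Localization in the Disordered Hubbard Model within Hartree-Fock Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the result of Matos and Schenker that eigenfunction correlators decay exponentially in the Hartree-Fock approximation to the disordered Hubbard model at positive temperature. Both regimes are covered: large disorder in any dimension, and any disorder in dimension one. The proof treats the disorder as an explicit function of the full potential, and it requires no estimate on the spatial decay of the self-consistent field. At large disorder it applies to every interaction strength $|g|<4/\beta$. In dimension one it controls all energies at once and needs no moment condition.
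\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Anderson model $H_0+\lambda\omega$ perturbed by the mean field $gV$ of infinitely many fermions at inverse temperature $\beta$. Matos and Schenker \cite{MS} showed that, for weak interactions, the eigenfunction correlators of this operator decay exponentially when $\lambda$ is large, and for every $\lambda>0$ when $d=1$. We prove both statements, in a somewhat stronger form, by an elementary argument. They are theorems \ref{main} and \ref{1dloc} below. The application to the integrated density of states in \cite{MS} is not revisited.

\subsection{Discussion of the results and main obstacles}
The field $V$ solves a nonlinear equation involving the disorder at every site. The values of the full potential $U=\lambda\omega+gV$ are therefore correlated, and the task is to bound the density of one of them conditioned on the others. In \cite{MS} this is done by studying the implicit map $\omega\mapsto U$. One proves exponential decay of its first and second derivatives, improves the decay at sites where $|\omega|$ is large, and estimates how all of $\omega$ moves when one value of $U$ is resampled.

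Two observations make these steps unnecessary. The first is that the inverse map is explicit. With $F$ the Fermi-Dirac function,
\begin{equation}\label{inverse}
\lambda\omega(n)=U(n)-g\langle\delta_n,F(H_0+U)\delta_n\rangle .
\end{equation}
Changing one value of $U$ is thus an ordinary rank-one perturbation, and no equation has to be solved again. The second is that only the \emph{total} effect of this perturbation on the other sites matters, not its distribution in space. Once $F$ is expanded over its poles, the total effect is controlled by the bound $\|(H-z)^{-1}\|\le|\mathrm{Im}\,z|^{-1}$.

The outcome is a single integrable function which dominates all the conditional densities, and whose integral tends to one as $g\to0$. This is enough for the Kunz-Souillard argument in dimension one. It replaces the comparison of Lyapunov exponents, the mixing estimate and the approximate subadditivity used in \cite{MS}.

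\subsection{Background on localization within Hartree-Fock theory}
We refer to \cite{BLS} for the Hartree-Fock theory of the Hubbard model without disorder. Ducatez \cite{Duc} proved localization for Hartree-Fock ground states with a spectral gap, using multiscale analysis. Positive temperature was treated in \cite{MS}, and then by Matos \cite{Mat}. The latter work allows non-local interactions and more general $F$, which we do not consider, for a smaller class of densities that excludes the Gaussian. It shortens the proof of \cite{MS} by comparing Jacobians without taking second derivatives, but still rests on Combes-Thomas bounds and on self-consistent decay estimates for the implicit map.

The plan of changing variables to $U$ and estimating a ratio of Jacobians by a trace norm is taken from \cite{MS}. The single-particle tools are classical: spectral averaging \cite{SW}, fractional moments \cite{AM} and their relation to correlators \cite{Aiz}, \cite[Chapter 7]{AW}, the removal of one site at a time as in self-avoiding walk expansions \cite{Hun,Sch}, and the method of Kunz and Souillard \cite{KS,DKS}. Another extension of the last method to dependent potentials is given in \cite{DG}. We prove the versions of these tools that we use, so no localization theorem is quoted.

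\section{Definitions and Statement of the Main Results}
\subsection{Notation}
For $n\in\Z^d$ let $|n|=|n_1|+\dots+|n_d|$. Given an operator $T$, we write $T(m,n)=\langle\delta_m,T\delta_n\rangle$ and denote its restriction to $\ell^2(X)$ by $T^X$. Functions are identified with multiplication operators. The symbol $\|\cdot\|$ stands for the Hilbert space or operator norm, and $\|\cdot\|_{\tr}$ for the trace norm. For $f:\R\to[0,\infty)$ and $r\ge0$ we set
\[
f^{[r]}(t)=\sup_{|t'-t|\le r}f(t').
\]
The Fermi-Dirac function is $F(t)=(1+e^{\beta(t-\kappa)})^{-1}$, with $\beta>0$ and $\kappa\in\R$ fixed.

\subsection{Definition of the operators}
The hopping $H_0$ is a bounded self-adjoint operator on $\ell^2(\Z^d)$. The main example is $-\Delta$, where $(\Delta\psi)(n)=\sum_{|m-n|=1}(\psi(m)-\psi(n))$. Our assumptions are the following.
\begin{enumerate}[label=$(A_{\arabic*})$]
\item For some $\nu>0$, $\;\zeta(\nu):=\sup_m\sum_n|H_0(m,n)|\,(e^{\nu|m-n|}-1)<\infty$.
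\item The variables $\omega(n)$, $n\in\Z^d$, are independent with common density $\rho$.
\item The density is positive and, for some $c_1>0$, $c_2\ge0$ and all $t,t'\in\R$,
\[
|\log\rho(t)-\log\rho(t')|\le c_1|t-t'|\,\bigl(1+c_2\max\{|t|,|t'|\}\bigr).
\]
\item For some $c>0$ the ratio $\rho/(\rho*h)$ is bounded, where $h(t)=e^{-c|t|}$ if $c_2=0$ and $h(t)=e^{-ct^2}$ if $c_2>0$.
\end{enumerate}
The last assumption gives $\rho^{[r]}\le C\rho*h^{[r]}$, and is used only through the consequence
\begin{equation}\label{envelope}
\rho^{[r]}\in L^1(\R)\cap L^\infty(\R)\qquad\text{for all }r\ge0 .
\end{equation}

For $\lambda>0$ and $g\in\R$, the effective Hamiltonian is $H_\uparrow\oplus H_\downarrow$, where
\begin{equation}\label{model}
\begin{aligned}
H_\uparrow&=H_0+\lambda\omega+gV_\uparrow, &\qquad V_\uparrow(n)&=F(H_\downarrow)(n,n),\\
H_\downarrow&=H_0+\lambda\omega+gV_\downarrow, & V_\downarrow(n)&=F(H_\uparrow)(n,n).
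\end{aligned}
\end{equation}
We show in section \ref{existence} that this system has exactly one solution when $|g|<4/\beta$.

\subsection{Main Theorems}
The eigenfunction correlator is
\[
Q(m,n)=\sup_{|\varphi|\le1}\bigl(|\varphi(H_\uparrow)(m,n)|+|\varphi(H_\downarrow)(m,n)|\bigr),
\]
where $\varphi$ ranges over Borel functions on $\R$. It dominates the correlator $Q_I$ of any energy interval $I$, in which $\varphi$ must be supported in $I$.

\begin{thm}\label{1dloc}
Let $d=1$ and $H_0=-\Delta$, and assume $(A_2)$--$(A_4)$. For every $\lambda>0$ there are $g_1,\mu_1,C>0$ such that, for $|g|<g_1$ and all $m,n\in\Z$,
\[
\E\bigl(Q(m,n)\bigr)\le Ce^{-\mu_1|m-n|}.
\]
\end{thm}

\begin{thm}\label{main}
Let $d\ge1$ and assume $(A_1)$--$(A_4)$. For every $|g|<4/\beta$ and $\mu\in(0,\nu)$ there is $\lambda_0$ such that, for $\lambda>\lambda_0$ and all $m,n\in\Z^d$,
\[
\E\bigl(Q(m,n)\bigr)\le 2e^{-\mu|m-n|}.
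\]
\end{thm}

\begin{Rem}
These results contain \cite[Theorems 1 and 2]{MS}. There one fixes a strip $|\mathrm{Im}\,z|\le\eta$ free of poles of $F$ and requires $\zeta(\nu)<\eta/2$. Since $\eta<\pi/\beta$, theorem \ref{main} shows that the interaction threshold $g_d$ of \cite{MS} may be taken equal to $\eta$ in every dimension. The moment condition $(A_5)$ imposed there for $d=1$ is not needed. Boundedness of the diagonal of $H_0$, which we have made explicit, is also used in \cite[Section 8.1]{MS}.
\end{Rem}

\section{Outline of the proofs}
A shift of the energy does not change $Q$. From now on we replace $H_0$ by $H_0-\kappa$ and take $F(t)=(1+e^{\beta t})^{-1}$. We always assume
\[
\theta:=\beta|g|/4<1 .
\]
Let $\Lambda=[-L,L]^d\cap\Z^d$. The system \eqref{model}, posed on $\ell^2(\Lambda)$ with $H_0^\Lambda$ in place of $H_0$, has a unique solution, whose two components are equal to the same function $V_\Lambda$ (proposition \ref{fixedpoint}). We work with
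\[
H_\Lambda=H_0^\Lambda+U,\qquad U=\lambda\omega+gV_\Lambda .
\]
Let $\rho_\lambda(t)=\lambda^{-1}\rho(t/\lambda)$. All we need to know about the law of $U$ is the following.

\begin{lem}\label{density}
The random vector $U\in\R^\Lambda$ has a density. For each $x\in\Lambda$, the conditional density of $U(x)$ given $\{U(n)\}_{n\ne x}$ is bounded pointwise by
\begin{equation}\label{deff}
f:=D\,\rho_\lambda^{[|g|]} .
\end{equation}
The constant $D=D(g,\lambda)\ge1$ does not depend on $\Lambda$ or $x$. It stays bounded as $\lambda\to\infty$ with $g$ fixed, and decreases to $1$ as $|g|\downarrow0$ with $\lambda$ fixed.
\end{lem}

To treat the whole energy axis at once, we discard the eigenvalues that are far from the local potential. Using $(A_1)$ and the boundedness of $H_0$, fix a number
\begin{equation}\label{defK}
K>2\sup_m\sum_n|H_0(m,n)|e^{\nu|m-n|}.
\end{equation}
With $P_E$ the eigenprojections of $H_\Lambda$, define
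\[
Q_\Lambda(x,y)=\sum_E|P_E(y,x)|,\qquad R_\Lambda(x,y)=\sum_{E:\,|E-U(y)|\le K}|P_E(y,x)| .
\]

\begin{lem}\label{resonant}
Let $0<\mu\le\nu$ and $C\ge1/2$. If $\E(R_\Lambda(x,y))\le Ce^{-\mu|x-y|}$ for all cubes $\Lambda$ and all distinct $x,y\in\Lambda$, then $\E(Q(m,n))\le4Ce^{-\mu|m-n|}$ for all $m,n\in\Z^d$.
\end{lem}

Section \ref{existence} constructs the effective potential and section \ref{densitysec} proves lemma \ref{density}. In section \ref{corrsec} we prove lemma \ref{resonant} and bound $\E(R_\Lambda)$ by an integral over the energy. That integral is estimated at large disorder in section \ref{largesec} and in dimension one in section \ref{1dsec}.

\section{Existence of the effective potential}\label{existence}
The poles of $F$ are the Matsubara frequencies $z_k=(2k+1)\pi i/\beta$, $k\in\Z$. The partial fraction expansion of $\tanh$ gives
\begin{equation}\label{poles}
F(t)=\frac12-\frac1\beta\sum_{k}\frac1{t-z_k},\qquad\qquad \frac1\beta\sum_k\frac1{|z_k|^2}=\frac\beta4 .
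\end{equation}
Conjugate terms in the first series are summed together. For real $t$ its partial sums then lie between $1/2$ and $F(t)$, so the series converges strongly when $t$ is replaced by a self-adjoint operator.

In this section $\Lambda$ is a cube or $\Z^d$. For $u:\Lambda\to\R$, possibly unbounded, let
\[
\Phi_n(u)=F(H_0^\Lambda+u)(n,n)\in[0,1],\qquad G_k=(H_0^\Lambda+u-z_k)^{-1},
\]
and let $\tilde G_k$ be the resolvent for a second potential $\tilde u$. Both resolvents have norm at most $1/|z_k|$. If $u-\tilde u$ is bounded, then
\begin{equation}\label{difference}
\Phi_n(u)-\Phi_n(\tilde u)=\frac1\beta\sum_k(\tilde G_k-G_k)(n,n),\qquad \tilde G_k-G_k=G_k(u-\tilde u)\tilde G_k,
\end{equation}
and hence
\begin{equation}\label{lipschitz}
\|g\Phi(u)-g\Phi(\tilde u)\|_\infty\le\theta\,\|u-\tilde u\|_\infty .
\end{equation}

\begin{prop}\label{fixedpoint}
For every $\omega$, the system \eqref{model} on $\Lambda$ has a unique solution, and $V_\uparrow=V_\downarrow=:V_\Lambda$. Moreover, as the cubes $\Lambda$ increase to $\Z^d$,
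\begin{equation}\label{fatou}
\E\bigl(Q(m,n)\bigr)\le2\liminf_\Lambda\E\bigl(Q_\Lambda(m,n)\bigr).
\end{equation}
\end{prop}

\begin{proof}
The solutions are the fixed points of $(V,W)\mapsto(\Phi(\lambda\omega+gW),\Phi(\lambda\omega+gV))$. By \eqref{lipschitz}, this map is a contraction of $[0,1]^\Lambda\times[0,1]^\Lambda$ in the supremum norm. It preserves the diagonal, so its unique fixed point lies there. The fixed point is measurable in $\omega$, being a limit of iterates.

Extend $V_\Lambda$ and $H_\Lambda$ by zero outside the cube. Every subsequence of cubes has a further subsequence along which $V_\Lambda$ converges pointwise, say to $W$. Then $H_\Lambda\psi\to(H_0+\lambda\omega+gW)\psi$ for finitely supported $\psi$. These vectors form a core, so $\varphi(H_\Lambda)\to\varphi(H_0+\lambda\omega+gW)$ strongly for every bounded continuous $\varphi$ \cite[Theorems VIII.20 and VIII.25]{RS}. Taking $\varphi=F$ shows that $(W,W)$ is the solution on $\Z^d$. Thus $\varphi(H_\Lambda)\to\varphi(H_\uparrow)=\varphi(H_\downarrow)$ strongly along the full sequence.

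Now $Q(m,n)$ is twice the total variation of a complex measure, so its supremum may be restricted to continuous $\varphi$. Since $|\varphi(H_\Lambda)(m,n)|\le Q_\Lambda(m,n)$ for $|\varphi|\le1$, Fatou's lemma gives \eqref{fatou}.
\end{proof}

\section{Proof of lemma \ref{density}}\label{densitysec}
Let $\Lambda$ be a cube and put $\Psi(u)=u-g\Phi(u)$, so that $\Psi(U)=\lambda\omega$ as in \eqref{inverse}. By \eqref{lipschitz} and the contraction principle, $\Psi$ is a bijection of $\R^\Lambda$. By \eqref{difference}, $\Phi$ is continuously differentiable, with Jacobian matrix
\begin{equation}\label{jacobian}
\Phi'(u)(m,n)=\frac1\beta\sum_kG_k(m,n)G_k(n,m).
\end{equation}
The matrix $g\Phi'(u)$ is real and symmetric, and by \eqref{lipschitz} its eigenvalues lie in $[-\theta,\theta]$. Therefore
\begin{equation}\label{positive}
1-\theta\le\Psi'(u)\le1+\theta .
\end{equation}
In particular $\Psi$ is a diffeomorphism, and $U$ has the density
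\begin{equation}\label{joint}
p(u)=\rho_\lambda(\Psi_x(u))\,W(u),\qquad W(u):=\det\Psi'(u)\prod_{n\ne x}\rho_\lambda(\Psi_n(u)).
\end{equation}
The next lemma implies that $W$ changes by at most a constant factor when $u(x)$ is moved by an arbitrary amount.

\begin{lem}\label{rankone}
Let $a=\|H_0\|$ and $B=\frac12\beta a^2\bigl(1+(1+a)\beta/\pi\bigr)$. If $u,\tilde u\in\R^\Lambda$ differ only at $x$, then
\begin{align}
\|\Phi'(u)-\Phi'(\tilde u)\|_{\tr}&\le\beta,\label{tracebound}\\
\sum_{n\ne x}\bigl(1+|u(n)|\bigr)\,|\Phi_n(u)-\Phi_n(\tilde u)|&\le B.\label{sumbound}
\end{align}
\end{lem}

\begin{proof}
Fix $k$ and drop it from the notation. The matrix $G-\tilde G$ has rank at most one and norm at most $2/|z|$. Its entries are thus $v(m)w(n)$, for vectors with $\|v\|\|w\|\le2/|z|$, and
\[
G(m,n)G(n,m)-\tilde G(m,n)\tilde G(n,m)=v(m)\,G(n,m)\,w(n)+w(m)\,\tilde G(m,n)\,v(n).
\]
Each term on the right is a matrix of norm at most $1/|z|$ placed between two diagonal matrices with Hilbert-Schmidt norms $\|v\|$ and $\|w\|$. The right-hand side therefore has trace norm at most $4/|z|^2$. Summing over $k$ in \eqref{jacobian} and using \eqref{poles} gives \eqref{tracebound}.

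Next let $X=\Lambda\setminus\{x\}$, $b=(H_0(n,x))_{n\in X}$ and $\hat G=(H_0^X+u-z)^{-1}$. None of these depends on $u(x)$. For $n\in X$, the Schur complement formula reads
\[
G(n,n)=\hat G(n,n)+G(x,x)\,(\hat Gb)(n)\,\overline{(\hat G^*b)(n)} .
\]
Subtract the same formula for $\tilde G$ and apply the Cauchy-Schwarz inequality:
\[
\sum_{n\in X}(1+|u(n)|)\,|(G-\tilde G)(n,n)|\le\frac2{|z|}\bigl(\|\hat Gb\|+\|u\hat Gb\|\bigr)\|\hat G^*b\|
\le\frac{2a^2}{|z|^2}\bigl(\|\hat G\|+\|u\hat G\|\bigr).
\]
Since $z$ is purely imaginary, $\|(H_0^X+u)\hat G\|\le1$. Hence $\|\hat G\|+\|u\hat G\|\le1+(1+a)/|z|$, where $|z|\ge\pi/\beta$. Summing over $k$ in \eqref{difference} gives \eqref{sumbound}.
\end{proof}

Let $u,\tilde u$ be as in the lemma. The inequality $|\det(1+T)|\le e^{\|T\|_{\tr}}$, together with \eqref{positive} and \eqref{tracebound}, yields
\[
\log\frac{\det\Psi'(u)}{\det\Psi'(\tilde u)}\le\bigl\|(\Psi'(u)-\Psi'(\tilde u))\,\Psi'(\tilde u)^{-1}\bigr\|_{\tr}\le\frac{\beta|g|}{1-\theta}=:\varepsilon_1 .
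\]
For $n\ne x$, the numbers $\Psi_n(u)$ and $\Psi_n(\tilde u)$ are at distance $|g||\Phi_n(u)-\Phi_n(\tilde u)|$, and both have modulus at most $|u(n)|+|g|$. So $(A_3)$ and \eqref{sumbound} yield
\[
\sum_{n\ne x}\log\frac{\rho_\lambda(\Psi_n(u))}{\rho_\lambda(\Psi_n(\tilde u))}\le c_1B\,\frac{|g|}\lambda\Bigl(1+c_2\frac{1+|g|}\lambda\Bigr)=:\varepsilon_2 .
\]
Thus $W(u)\le e^{\varepsilon_1+\varepsilon_2}W(\tilde u)$. By \eqref{positive}, $\tilde u(x)\mapsto\Psi_x(\tilde u)$ is an increasing bijection of $\R$ with slope at most $1+\theta$. The conditional density therefore satisfies
\[
\frac{p(u)}{\int p(\tilde u)\,d\tilde u(x)}\le\frac{e^{\varepsilon_1+\varepsilon_2}\rho_\lambda(\Psi_x(u))}{\int\rho_\lambda(\Psi_x(\tilde u))\,d\tilde u(x)}\le(1+\theta)\,e^{\varepsilon_1+\varepsilon_2}\rho_\lambda(\Psi_x(u)).
\]
As $|\Psi_x(u)-u(x)|\le|g|$, lemma \ref{density} holds with $D=(1+\theta)e^{\varepsilon_1+\varepsilon_2}$. \qed

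\section{Estimates for the eigenfunction correlator}\label{corrsec}
\subsection{Proof of lemma \ref{resonant}}
Apply the eigenvalue equation $(E-U(y))P_E(y,x)=\sum_{n\in\Lambda}H_0(y,n)P_E(n,x)$ to the eigenvalues with $|E-U(y)|>K$. This gives
\[
Q_\Lambda(x,y)\le R_\Lambda(x,y)+\frac1K\sum_{n\in\Lambda}|H_0(y,n)|\,Q_\Lambda(x,n).
\]
Let $N=\max_{y\in\Lambda}e^{\mu|x-y|}\E(Q_\Lambda(x,y))$. If the maximum is attained at $y=x$, then $N=1$. Otherwise the last inequality and \eqref{defK} give $N\le C+N/2$. In both cases $N\le2C$, and \eqref{fatou} completes the proof. \qed

\subsection{Spectral averaging}
Fix a cube $\Lambda$ and $x\in\Lambda$, and write $H=H_\Lambda$. For $X\subset\Lambda$, the operator $H^X$ is the plain restriction of $H$; the potential $U$ is not recomputed. If $x\in X$ and $E\in\R$ is not an eigenvalue of $H^{X\setminus\{x\}}$, there is a unique $\phi_E^X\in\ell^2(X)$ with
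\[
\phi^X_E(x)=1,\qquad (H^X-E)\phi^X_E=0\quad\text{on }X\setminus\{x\}.
\]
It depends only on the values of $U$ in $X\setminus\{x\}$. Since $U$ has a density, a fixed $E$ is almost surely not an eigenvalue of any restriction of $H$. We put $\phi_E=\phi_E^\Lambda$ and $\Sigma(E)=E-(H_0^\Lambda\phi_E)(x)$, so that
\begin{equation}\label{sigma}
(H-E)\phi_E=\bigl(U(x)-\Sigma(E)\bigr)\delta_x .
\end{equation}

\begin{lem}\label{averaging}
Let $y\in\Lambda\setminus\{x\}$, let $\chi_E$ be the indicator of $|E-U(y)|\le K$, and let $0<s\le1$. With $f$ as in \eqref{deff},
\[
\bigl(\E R_\Lambda(x,y)\bigr)^{2-s}\le\int_\R\E\Bigl(f(\Sigma(E))\,\chi_E\,|\phi_E(y)|^s\Bigr)\,dE .
\]
\end{lem}

\begin{proof}
Fix $\{U(n)\}_{n\ne x}$, and let $Z$ be the spectrum of $H^{\Lambda\setminus\{x\}}$. For $E\notin Z$ we have $\phi_E=\delta_x-(H^{\Lambda\setminus\{x\}}-E)^{-1}b$, with $b=(H_0(n,x))_{n\ne x}$. Differentiating $\Sigma$ gives $\Sigma'(E)=\|\phi_E\|^2$. By \eqref{sigma}, such an $E$ is an eigenvalue of $H$ exactly when $\Sigma(E)=U(x)$, and its eigenspace is then spanned by $\phi_E$.

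The energies in $Z$ can be ignored. Indeed, let $\psi,\tilde\psi$ be eigenvectors with the same eigenvalue, for two values $t\ne\tilde t$ of $U(x)$. Self-adjointness gives $(t-\tilde t)\,\psi(x)\overline{\tilde\psi(x)}=0$. So for each $E\in Z$, we have $P_E\delta_x=0$ for all but at most one value of $U(x)$.

Hence, for all but finitely many values of $U(x)$,
\[
R_\Lambda(x,y)=\sum_{E:\,\Sigma(E)=U(x)}\frac{\chi_E|\phi_E(y)|}{\Sigma'(E)},\qquad
\sum_{E:\,\Sigma(E)=U(x)}\frac{|\phi_E(y)|^2}{\Sigma'(E)}\le\sum_EP_E(y,y)=1 .
\]
Since $1=s\cdot\frac1{2-s}+2\cdot\frac{1-s}{2-s}$, H\"older's inequality gives
\[
R_\Lambda(x,y)^{2-s}\le\sum_{E:\,\Sigma(E)=U(x)}\frac{\chi_E|\phi_E(y)|^s}{\Sigma'(E)} .
\]
Integrate over $U(x)$, bounding its conditional density by $f$ and substituting $U(x)=\Sigma(E)$ on each component of $\R\setminus Z$. The result is at most $\int f(\Sigma(E))\chi_E|\phi_E(y)|^s\,dE$. Averaging over the remaining variables and applying Jensen's inequality finishes the proof.
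\end{proof}

\section{Large disorder: proof of theorem \ref{main}}\label{largesec}
Choose $s\in(0,1)$ so close to $1$ that $\gamma:=(2-s)\mu<s\nu$. By \eqref{defK},
\[
S:=\sup_m\sum_n|H_0(m,n)|^se^{\gamma|m-n|}<\infty .
\]
By lemma \ref{density} and \eqref{envelope}, as $\lambda\to\infty$ we have
\begin{equation}\label{scaling}
M:=\|f\|_\infty=D\|\rho\|_\infty/\lambda\to0,\qquad \|f^{[K]}\|_1=D\,\|\rho^{[(K+|g|)/\lambda]}\|_1=O(1).
\end{equation}

Fix $E$, and let $x,y\in X\subset\Lambda$ be distinct. Extend $\phi_E^{X\setminus\{y\}}$ by zero at $y$. The difference $\phi_E^X-\phi_E^{X\setminus\{y\}}$ vanishes at $x$, and $H^{X\setminus\{x\}}-E$ maps it to $-(H_0\phi_E^{X\setminus\{y\}})(y)\,\delta_y$. By the Schur complement formula, $(H^{X\setminus\{x\}}-E)^{-1}(y,y)=(U(y)-\alpha)^{-1}$ for a real $\alpha$ which does not depend on $U(y)$. Thus
\begin{equation}\label{depletion}
\phi_E^X(y)=-\frac1{U(y)-\alpha}\sum_{n\in X\setminus\{y\}}H_0(y,n)\,\phi_E^{X\setminus\{y\}}(n),
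\end{equation}
and the sum does not depend on $U(y)$ either.

The integral of $|t-\alpha|^{-s}$ against a probability density bounded by $M$ is largest for the uniform density on $|t-\alpha|\le1/(2M)$, where it equals $(2M)^s/(1-s)$. Take $\lambda$ so large that $S(2M)^s\le1-s$. We claim that
\begin{equation}\label{fm}
\E\bigl(|\phi_E^X(y)|^s\bigr)\le e^{-\gamma|x-y|}\qquad\text{whenever }x,y\in X\subset\Lambda .
\end{equation}
For $y=x$ this is trivial. For $y\ne x$ we use induction on $|X|$. Integrating first over $U(y)$ in \eqref{depletion} gives
\[
\E\bigl(|\phi_E^X(y)|^s\bigr)\le\frac{(2M)^s}{1-s}\sum_n|H_0(y,n)|^se^{-\gamma|x-n|}\le\frac{(2M)^s}{1-s}\,S\,e^{-\gamma|x-y|},
\]
which proves the claim.

Now repeat this step for $X=\Lambda$ with the factor $\chi_E$ inserted. The integral over $U(y)$ is then at most
\[
\int_{|t-E|\le K}\frac{f(t)}{|t-\alpha|^s}\,dt\le\frac{2K^{1-s}}{1-s}\,f^{[K]}(E),
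\]
which is integrable in $E$. Since $f(\Sigma(E))\le M$, lemma \ref{averaging} yields
\[
\bigl(\E R_\Lambda(x,y)\bigr)^{2-s}\le\frac{2K^{1-s}}{1-s}\,S\,M\,\|f^{[K]}\|_1\;e^{-(2-s)\mu|x-y|}.
\]
By \eqref{scaling}, the prefactor tends to zero as $\lambda\to\infty$. So for large $\lambda$, lemma \ref{resonant} applies with $C=1/2$. \qed

\section{One dimensional aspects: proof of theorem \ref{1dloc}}\label{1dsec}
\subsection{The Kunz-Souillard operators}
For real $f\in L^1(\R)$, define operators on $L^2(\R)$ by
\[
(T_f\varphi)(t)=\int f(t+r)\varphi(r)\,dr,\qquad (J\varphi)(t)=|t|^{-1}\varphi(1/t).
\]
Then $J$ is unitary, and $T_f$ is self-adjoint with $\|T_f\|\le\|f\|_1$. The following fact is the basis of the method of \cite{KS,DKS}.

\begin{lem}\label{KSlemma}
If $\varrho$ is a probability density, then $\|T_\varrho JT_\varrho\|<1$.
\end{lem}

\begin{proof}
Write $T=T_\varrho$. If the claim fails, there are unit vectors $\varphi_n,\psi_n$ with $|\langle T\varphi_n,JT\psi_n\rangle|\to1$. In particular $\|T\varphi_n\|\to1$. In Fourier variables, $T$ is a reflection composed with multiplication by the characteristic function of $\varrho$. For each $\varepsilon>0$, the modulus of that function is bounded away from $1$ on $|\xi|\ge\varepsilon$. So the part of $T\varphi_n$ with frequencies $|\xi|\ge\varepsilon$ tends to zero in $L^2$. The remaining part is bounded pointwise by $\sqrt{\varepsilon/\pi}$, by the Cauchy-Schwarz inequality.

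Let $\Pi$ be multiplication by the indicator of $[-1,1]$. Since $\varepsilon$ is arbitrary, $\Pi T\varphi_n\to0$, and in the same way $\Pi T\psi_n\to0$. But $(1-\Pi)J(1-\Pi)=0$, so $\langle T\varphi_n,JT\psi_n\rangle\to0$, a contradiction.
\end{proof}

Fix $\lambda>0$ and a number $q$ with $\|T_{\rho_\lambda}JT_{\rho_\lambda}\|<q<1$. Let $f$ be as in \eqref{deff}. Since $\rho$ is continuous, $f$ decreases pointwise to $\rho_\lambda$ as $|g|\downarrow0$. By \eqref{envelope}, the convergence also holds in $L^1$. We may therefore choose $g_1\in(0,2/\beta]$ so that
\begin{equation}\label{gap}
\|T_fJT_f\|\le q\qquad\text{for }|g|<g_1 .
\end{equation}
Set $\mu_1=-\frac12\log q$. The operator $H_0=-\Delta-\kappa$ satisfies $(A_1)$ for every $\nu$, and we take $\nu=\mu_1$.

\subsection{Integration along the chain}
We estimate the integrand of lemma \ref{averaging} with $s=1$. Let $x<y$; the case $x>y$ is its mirror image. Fix $E$, put $E'=E-2+\kappa$, and for $j\in\Lambda=[-L,L]\cap\Z$ let
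\[
\Gamma_j=(H^{[j,L]}-E)^{-1}(j,j),\qquad \Gamma_{L+1}=0 .
\]
The number $\Gamma_j$ depends only on $U(j),\dots,U(L)$. The Schur complement formula and the definition of $\phi_E$ give
\[
1/\Gamma_j=U(j)-E'-\Gamma_{j+1},\qquad \phi_E(j)=\Gamma_j\,\phi_E(j-1)\quad(j>x).
\]
Also $\Sigma(E)=E'+\phi_E(x-1)+\Gamma_{x+1}$. Here $\phi_E(x-1)$ depends only on $\{U(n)\}_{n<x}$, and is read as $0$ if $x=-L$. With $\varphi_0(t)=f(E'+\phi_E(x-1)+t)$, we obtain
\begin{equation}\label{chain}
f(\Sigma(E))\,\chi_E\,|\phi_E(y)|=\varphi_0(\Gamma_{x+1})\,|\Gamma_{x+1}|\cdots|\Gamma_y|\,\chi_E,\qquad\|\varphi_0\|_2=\|f\|_2 .
\end{equation}

Let $T=T_{f(E'+\,\cdot\,)}$ and $\varphi_k=(TJ)^k\varphi_0$. For any Borel function $\varphi\ge0$ we have $|\Gamma_j|\varphi(\Gamma_j)=(J\varphi)(U(j)-E'-\Gamma_{j+1})$, so by lemma \ref{density}
\[
\E\bigl(|\Gamma_j|\,\varphi(\Gamma_j)\bigm|\{U(n)\}_{n\ne j}\bigr)\le\int f(E'+\Gamma_{j+1}+r)\,(J\varphi)(r)\,dr=(TJ\varphi)(\Gamma_{j+1}).
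\]
Apply this to \eqref{chain} for $j=x+1,\dots,y-1$, in that order. At each step the other factors do not depend on $U(j)$. We are left with $|\Gamma_y|\varphi_k(\Gamma_y)\chi_E$, where $k=y-x-1$. Its conditional expectation over $U(y)$ is at most
\[
\int_{|t-E|\le K}f(t)\,(J\varphi_k)(t-E'-\Gamma_{y+1})\,dt\le\sqrt{2K}\,f^{[K]}(E)\,\|(TJ)^k\|\,\|f\|_2 .
\]

If $\tau$ is the translation $\varphi\mapsto\varphi(\,\cdot+E')$, then $T=\tau T_f=T_f\tau^{-1}$. By \eqref{gap}, $\|(TJ)^2\|=\|T_fJT_f\|\le q$ for every $E$. As $\|f\|_1\ge1$, it follows that $\|(TJ)^k\|\le\|f\|_1\,q^{\lfloor k/2\rfloor}$. Integrating over $E$ in lemma \ref{averaging}, we arrive at
\[
\E\bigl(R_\Lambda(x,y)\bigr)\le q^{-1}\sqrt{2K}\,\|f^{[K]}\|_1\,\|f\|_1\,\|f\|_2\;e^{-\mu_1|x-y|}.
\]
The prefactor is finite by \eqref{envelope}, and for $|g|<g_1$ it is bounded by its value at $g=g_1$. Lemma \ref{resonant} completes the proof. \qed

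\end{document}
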